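\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E_\beta}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\SN}{|\mathbb S^{N-1}|}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sM}{\mathsf M}
\newcommand{\sX}{\mathsf X}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Normalized solutions for a critical Caffarelli--Kohn--Nirenberg equation:
at and below the coupling threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider solutions of
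\[
-\operatorname{div}(|x|^{-2a}\nabla u)=\lambda\frac{u}{|x|^{2a}}
+\beta\frac{|u|^{q-2}u}{|x|^{bq}}+\frac{|u|^{2^\sharp-2}u}{|x|^{b2^\sharp}}
\quad\text{in }\R^N,\qquad \int_{\R^N}\frac{u^2}{|x|^{2a}}\,dx=\rho^2 .
\]
Rai and Goel showed that, for certain weights and for $q$ in an explicit interval $[q_c,q^*]$, the ground state level is attained just above a positive coupling $\beta_0$ and is not attained below it. They left the case $\beta=\beta_0$ open. We prove that the level is attained at $\beta_0$ if and only if $q_c<q<q^*$, and we compute $\beta_0$ at both endpoints. We also prove that, on the whole interval $[q_c,q^*]$, there is no positive solution of any energy when $\beta$ is small. For $q=q_c$ this holds up to and including $\beta_0$. For $q_c<q<q^*$, in contrast, positive least energy solutions exist for some $\beta<\beta_0$. The main tool is the convexity of a negative power of every positive solution, which leads to a sharp reverse H\"older inequality.

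\medskip
\noindent\textbf{Keywords:} Normalized solutions; Caffarelli--Kohn--Nirenberg inequality; Threshold coupling; Nonexistence; Emden--Fowler transformation.

\noindent\textbf{2020 Mathematics Subject Classification:} 35J60, 35J20, 35B33, 35J75, 26D15.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{P}\tag{$\mathcal P_\beta$}
\begin{cases}
-\operatorname{div}(|x|^{-2a}\nabla u)=\lambda|x|^{-2a}u+\beta|x|^{-bq}|u|^{q-2}u+|x|^{-bp}|u|^{p-2}u\quad\text{in }\R^N,\\
\displaystyle\int_{\R^N}|x|^{-2a}u^2\,dx=\rho^2 .
\end{cases}
\end{equation}
Here $N\ge3$, $0<a<\frac{N-2}2$, $a<b<a+1$ and $d:=1+a-b$. The exponent $p:=2^\sharp=\frac{2N}{N-2d}$ is critical for the Caffarelli--Kohn--Nirenberg inequality \cite{CKN}, and $2<q<p$. The numbers $\beta,\rho>0$ are given and $\lambda$ is a Lagrange multiplier. In terms of $v=|x|^{-a}u$, this is a stationary Schr\"odinger equation with the Hardy potential $a(N-2-a)|x|^{-2}$, a Hardy--Sobolev critical term and prescribed mass.

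For $a=b=0$, the problem was studied by Soave \cite{So} and by Wei and Wu \cite{WW1}. If $q\ge2+\frac4N$, ground states exist for all small $\beta>0$. Rai and Goel \cite{RG} found that the weights can destroy this property. Put
\[
q_c:=\frac{2N+4}{N-2a+2b},\qquad D:=N-2-2a+b,\qquad
q^*:=p-\frac{4(N-2-2a)}{(N-2d)(4+2a-N)},
\]
the last exponent being used only when $q_c<\frac ND$. For $q\ge q_c$, let $m_\beta(\rho)$ be the infimum of the energy on the Pohozaev manifold. Let $\beta_0$ be the coupling at which $m_\beta(\rho)$ falls below the energy $\T$ of a critical bubble. The main theorem of \cite{RG}, Theorem~2.4 there, states that $\beta_0>0$ exactly when
\begin{equation}\label{H}\tag{H}
q_c<\frac ND\qquad\text{and}\qquad q_c\le q\le q^*.
\end{equation}
In that case $m_\beta(\rho)=\T$ for $\beta\le\beta_0$. For $\beta<\beta_0$ the level is not attained and any solution has energy above $\T$. The theorem leaves attainment at $\beta_0$ open. It does not give the value of $\beta_0$, and it does not say whether solutions exist for $\beta<\beta_0$.

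Later work in this setting deals with systems \cite{RG2,DZ}, and we know of no answer to these questions. The closest results concern the fixed-frequency equation $-\Delta u+u=tu^{q-1}+u^5$ in $\R^3$, which has a positive threshold in $t$ for $2<q\le4$ \cite{AIKN,WW2}. Wei and Wu \cite{WW2} proved attainment at the threshold for $q<4$ and left the endpoint $q=4$ open.

Our results, stated in Section~\ref{S2}, settle attainment in all cases:
\[
m_{\beta_0}(\rho)\ \text{is attained}\quad\Longleftrightarrow\quad q_c<q<q^*.
\]
At the two endpoints we determine $\beta_0$. We show that \eqref{H} is also the exact condition under which \eqref{P} has no positive solution for small $\beta$. For $q_c<q<q^*$, however, $\beta_0$ is not the threshold for the existence of least energy solutions, since they persist below it. The argument for $q=q^*$ also decides the endpoint left open in \cite{WW2} (Remark~\ref{Rcq}).

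At the endpoints, concentrating bubbles yield a positive upper bound for $\beta_0$. A blow-up analysis cannot tell whether some function that does not concentrate does better, so global arguments are needed. For $q=q_c$ we use a Pohozaev identity whose multiplier is built from the solution itself. The model is the treatment of the three-dimensional ball by Brezis and Nirenberg \cite{BN}; see \cite{Ja} for the Hardy operator and \cite{SW} for general multipliers. For $q=q^*$ we show that the pressure $u^{-(p-2)/2}$ of a positive solution is convex in the variable in which the pressure of a bubble is affine. Pressure variables are a standard tool for these inequalities \cite{DEL}. The convexity gives a sharp reverse H\"older inequality, by crossing arguments of the kind used for the inequalities of Berwald and Borell \cite{Be,Bo,FGP}. We combine it with a remainder term obtained from a Liouville transformation. The same convexity gives short a priori estimates for all positive solutions.

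Section~\ref{S2} fixes the setting and contains the statements. Section~\ref{S3} studies positive solutions and excludes them for small $\beta$. Section~\ref{S4} treats the endpoints, and Section~\ref{S5} treats $q_c<q<q^*$ and completes the proofs. The Appendix proves the symmetry of positive solutions and the reverse H\"older inequality.

\section{Functional framework and main results}\label{S2}

We keep the notation of \cite{RG}. Set
\[
\gamma:=\frac{N-2-2a}2,\qquad \kappa:=N\Big(1-\frac qp\Big),\qquad \varpi:=q-\kappa,\qquad \bar\rho:=\rho\,\SN^{-1/2},
\]
and, with integrals over $\R^N$,
\[
A(u):=\int\frac{|\nabla u|^2}{|x|^{2a}},\quad M(u):=\int\frac{u^2}{|x|^{2a}},\quad
B(u):=\int\frac{|u|^q}{|x|^{bq}},\quad C(u):=\int\frac{|u|^p}{|x|^{bp}}.
\]
Let $\mathcal Y$ be the completion of $C_c^\infty(\R^N)$ for the norm $(A+M)^{1/2}$, and let $\mathcal X$ be its radial subspace. The sets $\{M=\rho^2\}$ in these spaces are denoted by $S_\rho^{\mathcal Y}$ and $S_\rho$. On $\mathcal Y$ we have, with best constants $\mathcal S$ and $C_{a,b,q}$,
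\begin{equation}\label{ckn}
\mathcal S\,C(u)^{2/p}\le A(u),\qquad B(u)\le C_{a,b,q}^q\,A(u)^{\varpi/2}M(u)^{\kappa/2}.
\end{equation}
The energy, the Pohozaev functional and the two levels are
\[
\E:=\frac A2-\frac\beta qB-\frac Cp,\qquad P_\beta:=A-\frac{\beta\varpi}qB-C,\qquad
m_\beta(\rho):=\inf_{S_\rho\cap\{P_\beta=0\}}\E,\qquad \T:=\frac dN\mathcal S^{N/2d}.
\]
Let $\hat\beta:=\infty$ if $q>q_c$, and $\hat\beta:=\beta^*:=q/(2C_{a,b,q}^q\rho^\kappa)$ if $q=q_c$. Then
\[
\beta_0:=\inf\{\beta\in(0,\hat\beta):\ m_\beta(\rho)<\T\}.
\]
A \emph{solution} is a weak solution $u\in S^{\mathcal Y}_\rho$ of \eqref{P} for some $\lambda$. It is \emph{positive} if $u\ge0$; then $u>0$ off the origin by the strong maximum principle. A \emph{ground state} is a solution of least energy among all solutions. Finally, $(t\star u)(x):=e^{(\gamma+1)t}u(e^tx)$.

Besides the theorem recalled in the Introduction, we use the following facts from \cite{RG}. In (F2) and (F3), $q\ge q_c$.
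\begin{itemize}
\item[(F1)] The map $u\mapsto|x|^{-a}u$ is an isomorphism of $\mathcal Y$ onto $H^1(\R^N)$. A solution is of class $C^2$ off the origin and satisfies $P_\beta(u)=0$ and $-\lambda\rho^2=\frac\kappa q\beta B(u)$. The functional $B$ is weakly sequentially continuous on $\mathcal X$. (Remark~2.1, Lemmas~A.1 and~A.2, Proposition~2.1.)
\item[(F2)] For $\beta<\hat\beta$ and $u\in S_\rho$, the map $t\mapsto\E(t\star u)$ has a single critical point. It is the maximum point, it is characterized by $P_\beta(t\star u)=0$, and it is a $C^1$ function of $u$. With $\J_\beta(u):=\max_t\E(t\star u)$, one has $m_\beta(\rho)=\inf_{S_\rho}\J_\beta$. (Lemmas~3.6 and~3.8.)
\item[(F3)] We have $\beta_0<\hat\beta$. For $\beta_0<\beta<\hat\beta$ there is a positive radial solution with energy $m_\beta(\rho)<\T$. For $q=q_c$ and $\beta\ge\beta^*$, the level is not attained. (Theorems~2.2 and~2.3.)
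\item[(F4)] For $u\in\mathcal Y$ there is $u^\sharp\in\mathcal X$ with $M(u^\sharp)=M(u)$ and $\E(t\star u^\sharp)\le\E(t\star u)$ for all $t$. (Lemma~A.4.)
\end{itemize}
By (F2), $d\J_\beta(u)=d\E(u)$ when $P_\beta(u)=0$. Hence a local minimizer of $\J_\beta$ on $S_\rho$ has a dilation which is a solution, by symmetric criticality. Since $\J_\beta(|u|)=\J_\beta(u)$,
\begin{equation}\label{attpos}
\text{if $m_\beta(\rho)$ is attained and $\beta<\hat\beta$, it is attained by a positive solution.}
\end{equation}
By the identities in \cite[Section~5.1]{RG}, assumption \eqref{H} gives
\begin{equation}\label{alg}
2+\kappa\le q,\qquad (2+\kappa)\gamma\le\kappa,\qquad \gamma<\frac2{N+2}\le\frac25 .
\end{equation}
The first relation is an equality exactly when $q=q_c$, and then $\kappa>q\gamma$. The second is an equality exactly when $q=q^*$, and then $\kappa<q\gamma$.

\begin{theorem}[Attainment at the threshold]\label{T1}
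Assume \eqref{H}. Then $m_{\beta_0}(\rho)$ is attained if and only if $q_c<q<q^*$.
\end{theorem}

Together with \cite{RG}, this describes attainment for all $q\in[q_c,p)$ and all $\beta>0$. The level is attained if $\beta_0<\beta<\hat\beta$, or if $\beta=\beta_0$, \eqref{H} holds and $q_c<q<q^*$. It is attained in no other case.

To give the value of $\beta_0$, set
\[
\sA_-(h):=\int_0^\infty r^{1-2\gamma}h'^2dr,\quad \sM_-(h):=\int_0^\infty r^{1-2\gamma}h^2dr,\quad
\sB_-(h):=\int_0^\infty r^{\kappa-q\gamma-1}|h|^qdr,
\]
and let $\mathcal H$ be the space of $h\in H^1_{\rm loc}(0,\infty)$ with $\sA_-(h)+\sM_-(h)<\infty$. For $q=q_c$, let $\mathcal C_-$ be the best constant in
\begin{equation}\label{GN}
\sB_-(h)\le\mathcal C_-\,\sA_-(h)\,\sM_-(h)^{\kappa/2},\qquad h\in\mathcal H .
\end{equation}
It is finite, as we check in Section~\ref{S41}. Put also
\[
k_\gamma:=2^{1-2\gamma}\frac{\Gamma(1-\gamma)}{\Gamma(\gamma)},\qquad c_*:=(2p\gamma^2)^{\frac1{p-2}}.
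\]

\begin{theorem}[Value of $\beta_0$ at the endpoints]\label{T2}
Let $q_c<\frac ND$.
\begin{itemize}
\item[(i)] If $q=q_c$, then $\displaystyle\beta_0=\frac{q}{2\,\mathcal C_-\,\bar\rho^{\,\kappa}}$.
\item[(ii)] If $q=q^*$, then, with $\mathrm B$ denoting Euler's Beta function,
\[
\beta_0=\frac{q(p-2)\gamma\,(\gamma k_\gamma)^{1+\kappa/2}}
{\kappa\,c_*^{\,q-2-\kappa}\,\mathrm B\big(\frac{q+2+\kappa}{p-2},\frac{q-2-\kappa}{p-2}\big)\,\bar\rho^{\,\kappa}} .
\]
\end{itemize}
\end{theorem}

Replacing $\gamma$ by $-\gamma$ in \eqref{GN} gives the radial form of the second inequality in \eqref{ckn}. Thus, for $q=q_c$, the two ends $\beta_0$ and $\beta^*$ of the existence interval are given by one formula, in the effective dimensions $2-2\gamma$ and $2+2\gamma$.

\begin{theorem}[Solutions below the threshold]\label{T3}
Assume \eqref{H}.
\begin{itemize}
\item[(i)] There is $c=c(N,a,b,q)>0$ such that \eqref{P} has no positive solution if $\beta\rho^\kappa<c$.
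\item[(ii)] If $q=q_c$, then \eqref{P} has no positive solution for $0<\beta\le\beta_0$.
\item[(iii)] If $q_c<q<q^*$, there is $\beta'<\beta_0$ such that \eqref{P} has a positive radial ground state for every $\beta\in(\beta',\beta_0]$. Its energy exceeds $m_\beta(\rho)=\T$ when $\beta<\beta_0$.
\end{itemize}
\end{theorem}

\begin{rem}
We do not determine the smallest coupling for which positive solutions exist when $q_c<q\le q^*$. In particular, for $q=q^*$ we do not exclude positive solutions with energy above $\T$ when $c\rho^{-\kappa}\le\beta\le\beta_0$. Parts (i) and (ii) make no claim about sign-changing solutions.
\end{rem}

\section{Positive solutions in Emden--Fowler variables}\label{S3}

From now on we assume \eqref{H}. The \emph{profile} of a radial function $u$ is $\varphi(s):=e^{\gamma s}u(e^s)$. By \cite[Lemma~5.4]{RG}, the functionals $A,M,B,C$ are $\SN$ times
\[
\sA:=\int_\R(\varphi'^2+\gamma^2\varphi^2),\quad \sM:=\int_\R e^{2s}\varphi^2,\quad
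\sB:=\int_\R e^{\kappa s}|\varphi|^q,\quad \sC:=\int_\R|\varphi|^p .
\]
With $\alpha:=\frac{p-2}2$, the profile of the bubble is
\[
\psi(s):=c_*e^{\gamma s}(1+e^{2\alpha\gamma s})^{-1/\alpha},\qquad -\psi''+\gamma^2\psi=\psi^{p-1}.
\]
It is even. Let $\sC_0:=\sC(\psi)=\sA(\psi)$. Since the bubble attains $\mathcal S$ \cite{CC}, we have $\T=\SN\frac dN\sC_0$ and
\begin{equation}\label{sob}
\sA\ge\sC_0^{1-2/p}\sC^{2/p}\quad\text{on }H^1(\R).
\end{equation}
We define the \emph{pressure} of a function $\varphi>0$ by
\[
\Pi(z):=\big(e^{-\gamma s}\varphi(s)\big)^{-\alpha},\qquad z=e^{2\alpha\gamma s}\in(0,\infty).
\]
The positive multiples of translates of $\psi$ are exactly the functions whose pressure is affine with two positive coefficients.

Let $u$ be a positive solution. It is radial by Lemma~\ref{Lsym}, and $\lambda<0$ by (F1). We translate its profile by $\frac12\ln|\lambda|$ and call the result $\varphi$. With $\vartheta:=\beta|\lambda|^{-\kappa/2}$,
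\begin{equation}\label{ode}
-\varphi''+(\gamma^2+e^{2s})\varphi=U\varphi,\qquad U:=\vartheta e^{\kappa s}\varphi^{q-2}+\varphi^{p-2},
\end{equation}
and (F1) gives
\begin{equation}\label{poh}
\sM(\varphi)=|\lambda|\bar\rho^{\,2}=\frac\kappa q\vartheta\,\sB(\varphi),\qquad \vartheta\,\sM(\varphi)^{\kappa/2}=\beta\bar\rho^{\,\kappa}.
\end{equation}
We write
\[
\ell:=\frac{\varphi'}\varphi,\quad \Theta:=\vartheta e^{(\kappa-2)s}\varphi^{q-2},\quad V:=e^{2s}(\Theta-1),\quad n_1:=\frac Np,\quad n_2:=\frac2{p-2}.
\]
Then $\gamma<\frac{N-2}2\le n_1\le n_2$ and $\kappa=(p-q)n_1$, so that
\begin{equation}\label{Theta}
(\ln\Theta)'=\kappa-2+(q-2)\ell=-(p-2)(n_2-n_1)-(q-2)(n_1-\ell).
\end{equation}
In this section, $c$, $C$ and $L$ depend only on $N,a,b,q$.

\subsection{Decay and convexity of the pressure}

\begin{lemma}\label{Ldec}
We have $\ell\le\gamma$ and $\varphi\le C$. There is $L>0$ such that $\varphi(s)\le\varphi(L)e^{-2(s-L)}$ for $s\ge L$.
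\end{lemma}

\begin{proof}
Up to a positive factor and a change of scale, $e^{-2s}U$ equals $\beta r^{-(b-a)q}v^{q-2}+r^{-(b-a)p}v^{p-2}$ with $v=r^{-a}u$. By Lemma~\ref{Lsym}, it is nonincreasing. The function $Z:=e^{\gamma s}(\varphi'-\gamma\varphi)$ satisfies
\[
Z'=e^{(2+\gamma)s}\varphi\,(1-e^{-2s}U),
\]
and it tends to $0$ along a sequence $s_k\to-\infty$. If $Z(s_1)>0$, then $Z'>0$ at an earlier point, hence on $[s_1,\infty)$. Then $e^{-\gamma s}\varphi$ increases on $[s_1,\infty)$, contrary to $\varphi\in L^2$. Thus $\ell\le\gamma$. By \eqref{Theta} and $(p-2)\gamma<2$, it follows that $U'\le\theta U$ for some $\theta=\theta(N,a,b,q)<2$.

On $[s-1,s]$ we have $U\ge e^{-2}U(s)$, and $\varphi$ has no zero. Sturm's comparison theorem gives $e^{-2}U(s)\le\pi^2+\gamma^2+e^{2s}$. Therefore $U\le C$ for $s\le0$ and $U\le Ce^{\theta s}$ for $s\ge0$. Choose $L$ so that $e^{2s}-U\ge4$ for $s\ge L$. There $\varphi''\ge4\varphi$, and the maximum principle gives the decay. For $s\le L$ we have $\varphi^{p-2}\le U\le C$.
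\end{proof}

\begin{lemma}\label{Lconv}
The pressure of $\varphi$ is convex.
\end{lemma}

\begin{proof}
Let $H:=\varphi'^2-\gamma^2\varphi^2+\frac2p(\varphi^p+V\varphi^2)$. From $\ell'=\gamma^2-\ell^2-V-\varphi^{p-2}$ and $\frac d{ds}\ln\Pi=\alpha(\gamma-\ell)$ we get
\begin{equation}\label{Hell}
\ell'+\alpha(\gamma^2-\ell^2)=-\frac p2\frac H{\varphi^2},\qquad
z^2\Pi''(z)=-\frac{\Pi}{4\alpha\gamma^2}\big(\ell'+\alpha(\gamma^2-\ell^2)\big).
\end{equation}
So we must show that $H\ge0$. By \eqref{ode}, $H'=\frac2p\varphi^2(V'-(p-2)\ell V)$, that is,
\[
H'=\frac2p(p-2)(n_2-\ell)e^{2s}\varphi^2(\Xi-1),\qquad
\Xi:=\Theta\,\frac{(p-q)(n_1-\ell)}{(p-2)(n_2-\ell)}>0 .
\]
We have $H\ge-(\gamma^2+e^{2s})\varphi^2$, and this bound tends to $0$ at $\pm\infty$. Hence, if $H$ takes a negative value, it has a negative minimum. At the minimum point, $\Xi=1$ and $\Xi'\ge0$.

On the other hand, $n_1\ge\frac12$ and \eqref{alg} give $2(n_1-\ell)^2+\ell^2\ge\frac23n_1^2\ge\frac16>\gamma^2$. At the minimum point, \eqref{Hell} therefore yields
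\[
-\ell'<\alpha(\gamma^2-\ell^2)\le(p-2)(n_1-\ell)(n_2-\ell).
\]
Together with \eqref{Theta}, this gives
\[
(\ln\Xi)'=(\ln\Theta)'-\ell'\,\frac{n_2-n_1}{(n_1-\ell)(n_2-\ell)}\le-(q-2)(n_1-\ell)<0,
\]
a contradiction.
\end{proof}

Let $s_m\le L$ be a maximum point of $\varphi$, and let $\varphi_m:=\varphi(s_m)$. The tangent line of $\Pi$ at the corresponding point is the pressure of $\varphi_m\psi(\cdot-s_m)/\psi(0)$. By convexity,
\begin{equation}\label{tan}
\varphi(s)\le\varphi_m\frac{\psi(s-s_m)}{\psi(0)}\le2^{1/\alpha}\varphi_me^{-\gamma|s-s_m|}.
\end{equation}

\subsection{A priori estimates}

\begin{prop}\label{Pap}
Every positive solution satisfies $\beta\rho^\kappa\ge c$. If $q_c<q<q^*$, then for each $\rho$ and $\beta_1$ there is $c_1>0$ such that $B(u)\ge c_1$ for all positive solutions with $\beta\le\beta_1$.
\end{prop}

\begin{proof}
Let $T:=L-s_m\ge0$. The modified Bessel function $K_\gamma(e^s)$ solves \eqref{ode} with $U=0$ and tends to $0$ at $+\infty$. By the maximum principle, $\varphi(s)\ge\varphi_mK_\gamma(e^s)/K_\gamma(e^{s_m})$ for $s\ge s_m$. Since $K_\gamma(r)\le Cr^{-\gamma}$, integration over $[L,L+1]$ gives
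\begin{equation}\label{Mlow}
\sM(\varphi)\ge c\,\varphi_m^2e^{-2\gamma T}.
\end{equation}
We use \eqref{tan} for $s\le L$ and Lemma~\ref{Ldec} for $s\ge L$, and obtain
\[
\sB(\varphi)\le C\varphi_m^q\times
\begin{cases}e^{-\min\{\kappa,q\gamma\}T},&\kappa\ne q\gamma,\\ (1+T)e^{-\kappa T},&\kappa=q\gamma.\end{cases}
\]
By \eqref{alg}, $(2+\kappa)\gamma\le\min\{\kappa,q\gamma\}$. The inequality is strict if $q_c<q<q^*$, and $\kappa\ne q\gamma$ at the endpoints. Hence $\sB(\varphi)\le C\varphi_m^qe^{-((2+\kappa)\gamma+\eta)T}$ for some $\eta\ge0$, with $\eta>0$ if $q_c<q<q^*$. Now \eqref{poh} and \eqref{Mlow} give
\[
\beta\bar\rho^{\,\kappa}=\frac q\kappa\,\frac{\sM(\varphi)^{1+\kappa/2}}{\sB(\varphi)}\ge c\,\varphi_m^{-(q-2-\kappa)}e^{\eta T}.
\]
As $\varphi_m\le C$ and $q\ge2+\kappa$, the first claim follows. If $q_c<q<q^*$ and $\beta\le\beta_1$, the same inequality bounds $\varphi_m$ from below and $T$ from above. By \eqref{Mlow} and \eqref{poh}, $|\lambda|$ is then bounded from below, and so is $B(u)=q|\lambda|\rho^2/(\kappa\beta)$.
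\end{proof}

\begin{rem}
This section and Lemma~\ref{Lsym} do not use the strict inequality $b>a$. The regularity and the Pohozaev identity in (F1) also hold for $b=a$, with the same proofs. So Theorem~\ref{T3}(i) is valid for the Hardy operator with the unweighted Sobolev critical term. For that problem, Li and Zou \cite{LZ} assume a condition equivalent to $(2+\kappa)\gamma>\kappa$, and its necessity is left open in \cite[Remark~2.5]{RG}. If it fails and $q\ge2+\frac4N$, then \eqref{H} holds, except when $(q,\gamma)=(2+\frac4N,\frac2{N+2})$. Apart from this one case, the condition is thus necessary for positive solutions to exist for small $\beta$.
\end{rem}

\section{The threshold at the endpoints}\label{S4}

In this section $q\in\{q_c,q^*\}$, and $\beta_\infty$ is the number that Theorem~\ref{T2} claims to be $\beta_0$. The dilation $t\star u$ has profile $e^t\varphi(\cdot+t)$, and $\sB\sM^{-\kappa/2}$ is invariant under translations. Hence, for $\beta<\hat\beta$, $m_\beta(\rho)/\SN$ is the infimum of $\max_{t>0}F_\varphi(t)$ over all $\varphi\in H^1(\R)$ with $0<\sM(\varphi)<\infty$, where
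\begin{equation}\label{F}
F_\varphi(t):=\frac{t^2}2\sA(\varphi)-\frac{\beta\bar\rho^{\,\kappa}}q\,t^{\varpi}\frac{\sB(\varphi)}{\sM(\varphi)^{\kappa/2}}-\frac{t^p}p\sC(\varphi).
\end{equation}
If $\varphi$ is a positive multiple of a translate of the profile of a solution $u$, then $\E(u)=\SN\max F_\varphi$.

For $q=q^*$ we have $\kappa=(2+\kappa)\gamma$ and $1-\gamma=\frac{2\gamma}\kappa=(1+\frac\kappa2)^{-1}$. The substitution $z=e^{2\alpha\gamma s}$ gives
\begin{equation}\label{binf}
\sB_0:=\sB(\psi)=\frac{c_*^q}{(p-2)\gamma}\,\mathrm B\Big(\frac{q+2+\kappa}{p-2},\frac{q-2-\kappa}{p-2}\Big),\qquad
\beta_\infty\bar\rho^{\,\kappa}=\frac q\kappa\,\frac{(\gamma k_\gamma c_*^2)^{1+\kappa/2}}{\sB_0}.
\end{equation}

\subsection{The upper bound}\label{S41}

For $h\in\mathcal H$, the Cauchy--Schwarz inequality gives $|h(r)-h(r')|^2\le\sA_-(h)|r^{2\gamma}-r'^{2\gamma}|/(2\gamma)$. Also $h(r)^2\le2r^{2\gamma-1}(\sA_-\sM_-)^{1/2}$, because $\gamma\le\frac12$. So $h$ is continuous at $0$, and $\|h\|_\infty^2\le C(\sA_-+\sM_-)$. For $q=q_c$ we have $0<\kappa-q\gamma<2-2\gamma$, whence $\sB_-\le C\|h\|_\infty^q+\|h\|_\infty^{q-2}\sM_-$. Since \eqref{GN} is invariant under $h\mapsto ch(\sigma\,\cdot)$, this shows that $\mathcal C_-<\infty$. By truncation and mollification, the smooth functions with bounded support that equal a nonzero constant near $0$ are dense in $\mathcal H$.

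\begin{lemma}\label{Ltest}
If $\beta_\infty<\beta<\hat\beta$, then $m_\beta(\rho)<\T$.
\end{lemma}

\begin{proof}
Let $h$ be smooth, with bounded support and equal to $1$ near $0$. For large $R$, set
\[
\psi_R:=\psi(\cdot+R),\qquad \varphi(s):=\psi_R(s)h(e^s),\qquad \eps:=c_*e^{-\gamma R}.
\]
As $R\to\infty$, $\psi_R/\eps$ increases to $e^{-\gamma s}$. The equation of $\psi$ gives $\sA(\varphi)=\int\psi_R^2(\partial_sh(e^s))^2+\int\psi_R^ph(e^s)^2$. Therefore
\begin{equation}\label{exp}
\sA(\varphi)=\sC_0+\eps^2\sA_-(h)+o(\eps^2),\quad \sC(\varphi)=\sC_0+O(\eps^p),\quad \sM(\varphi)=\eps^2(\sM_-(h)+o(1)).
\end{equation}
If $q=q_c$, then $\kappa>q\gamma$ and $\sB(\varphi)=\eps^q(\sB_-(h)+o(1))$. If $q=q^*$, then $\kappa<q\gamma$ and $\sB(\varphi)=e^{-\kappa R}(\sB_0+o(1))$. In both cases $\sB(\varphi)=\eps^{2+\kappa}(\Lambda+o(1))$, with $\Lambda:=\sB_-(h)$ and $\Lambda:=c_*^{-2-\kappa}\sB_0$, respectively. The maximum point of $F_\varphi$ tends to $1$, so
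\[
\max F_\varphi\le\frac dN\sC_0+\eps^2\Big(\frac12\sA_-(h)-\frac{\beta\bar\rho^{\,\kappa}}q\frac\Lambda{\sM_-(h)^{\kappa/2}}\Big)+o(\eps^2).
\]
Thus $m_\beta(\rho)<\T$ whenever $\beta\bar\rho^{\,\kappa}>\frac q2\sA_-(h)\sM_-(h)^{\kappa/2}/\Lambda$. For $q=q_c$ we conclude by density.

For $q=q^*$ we approximate $h_0(r):=2^{1-\gamma}r^\gamma K_\gamma(r)/\Gamma(\gamma)$. This function satisfies $h_0(0)=1$, $(r^{1-2\gamma}h_0')'=r^{1-2\gamma}h_0$, and $r^{1-2\gamma}h_0'\to-k_\gamma$ as $r\to0$. So it minimizes $\sA_-+\sM_-$ under the constraint $h(0)=1$, and the minimum is $k_\gamma$. Comparison with $h_0(\sigma\,\cdot)$ gives $\gamma\sA_-(h_0)=(1-\gamma)\sM_-(h_0)$. Hence $\sM_-(h_0)=\gamma k_\gamma$ and $\sA_-(h_0)=\frac2\kappa\gamma k_\gamma$, and the claim follows from \eqref{binf}.
\end{proof}

\subsection{The case \texorpdfstring{$q=q_c$}{q=qc}}

\begin{prop}\label{Pcrit}
Let $q=q_c$ and $0<\beta\le\beta_\infty$. Then \eqref{P} has no positive solution.
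\end{prop}

\begin{proof}
Suppose that there is one, and use the notation of Section~\ref{S3}. We write $\sM=\sM(\varphi)$ and $\sB=\sB(\varphi)$. By \eqref{poh}, the assumption reads $\frac2q\mathcal C_-\vartheta\sM^{\kappa/2}\le1$.

\medskip\noindent\textbf{Step 1. A linear inequality.}
Let $h\in\mathcal H$. We apply the inequality of H\"older, then \eqref{GN}, then the inequality of Young with $\frac2q+\frac\kappa q=1$:
\begin{align*}
\vartheta\int_\R e^{\kappa s}\varphi^{q-2}e^{-2\gamma s}h(e^s)^2ds
&\le\vartheta\,\sB^{\kappa/q}\sB_-(h)^{2/q}
\le\big(\mathcal C_-\vartheta\sM^{\kappa/2}\sA_-(h)\big)^{2/q}\Big(\frac{\vartheta\sB}\sM\sM_-(h)\Big)^{\kappa/q}\\
&\le\sA_-(h)+\sM_-(h).
\end{align*}
In the last step we also used \eqref{poh}. Equivalently,
\begin{equation}\label{lin}
\int_\R Ve^{-2\gamma s}h(e^s)^2ds\le\sA_-(h).
\end{equation}

\noindent\textbf{Step 2. An increasing solution of a Riccati equation.}
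By \eqref{Theta} and Lemma~\ref{Ldec}, $\Theta$ decreases strictly from $\infty$ to $0$. Let $\Theta(s_0)=1$ and $W:=\gamma^2-V$. Then $V>0$ on $(-\infty,s_0)$. On $[s_0,\infty)$, the function $W$ is strictly increasing and $\gamma^2\le W\le\gamma^2+e^{2s}$.

Let $y$ solve $y''=Wy$ on $\R$, with $y(s_0)=1$ and $\int_{s_0}^\infty(y'^2+Wy^2)<\infty$. Then $y>0$ on $[s_0,\infty)$, and $\xi:=-y'/y$ satisfies $\xi'=\xi^2-W$. For $s\ge s_0$,
\[
\xi(s)=\min\Big\{\int_s^\infty(w'^2+Ww^2):\ w(s)=1\Big\}.
\]
Hence $\sqrt{W(s)}<\xi(s)\le C(1+e^s)$ there. In particular, $\xi'>0$ and $\xi>\gamma$ on $[s_0,\infty)$.

To the left of $s_0$ we have $\xi'=\xi^2-\gamma^2+V>0$ as long as $\xi\ge\gamma$. So either $\xi$ exists and exceeds $\gamma$ on all of $\R$, or it reaches $\gamma$ at some $s_1<s_0$. In the second case, define $h(e^s):=e^{\gamma s}y(s)$ for $s\ge s_1$, and extend $h$ by a constant. Then $h\in\mathcal H$, and
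\[
\sA_-(h)=\int_{s_1}^\infty(y'+\gamma y)^2=(\xi(s_1)-\gamma)y(s_1)^2+\int_{s_1}^\infty Vy^2<\int_\R Ve^{-2\gamma s}h(e^s)^2ds .
\]
This contradicts \eqref{lin}. Thus $\xi$ is strictly increasing on $\R$, and $\gamma<\xi\le C(1+e^s)$.

\medskip\noindent\textbf{Step 3. A Pohozaev identity.}
Let $G(s):=\int_{-\infty}^s\exp\big(-2\int_\sigma^s\xi\big)d\sigma$. By Step~2,
\[
\frac1{2\xi}<G<\frac1{2\gamma},\qquad G'=1-2\xi G<0 .
\]
Put $\chi:=\varphi'+\xi\varphi$. Since $\varphi''=W\varphi-\varphi^{p-1}$, we have $\chi'=\xi\chi-\varphi^{p-1}$. Differentiation then shows that
\[
J:=\frac12G\chi^2-\frac12\varphi\chi+\frac1pG\varphi^p\qquad\text{satisfies}\qquad
J'=\Big(\frac12+\frac1p\Big)G'\varphi^p<0 .
\]
But $\chi\in L^2(\R)$, because $\sA(\varphi)+\sM(\varphi)<\infty$, and so $J\in L^1(\R)$. A strictly decreasing function cannot be integrable on $\R$.
\end{proof}

\subsection{The case \texorpdfstring{$q=q^*$}{q=q*}}

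We compare both $\sA+\omega\sM$ and $\sB$ with the moment
\[
\sX(\varphi):=\int_\R e^{2\gamma s}|\varphi|^p,\qquad
\sX_0:=\sX(\psi)=\frac{c_*^p}{(p+2)\gamma}=\frac{2p\gamma}{p+2}\,c_*^2 .
\]

\begin{lemma}\label{Lrem}
Let $0<\gamma\le\frac12$ and $\omega>0$. If $\varphi\in H^1(\R)$, $\sM(\varphi)<\infty$ and $\sC(\varphi)=\sC_0$, then
\[
\sA(\varphi)+\omega\sM(\varphi)>\sC_0+k_\gamma c_*^2\,\omega^\gamma\,\frac{\sX(\varphi)}{\sX_0}.
\]
\end{lemma}

\begin{proof}
Let $r:=\sqrt\omega\,e^s$, $I:=I_\gamma(r)$, $K:=K_\gamma(r)$ and $g:=2\gamma IK$. We use the standard identities for modified Bessel functions \cite[Chapter~10]{DLMF}. As functions of $s$, both $I$ and $K$ solve $y''=(\gamma^2+r^2)y$, and $I'K-IK'=1$. Hence $\tau:=\frac1{2\gamma}\ln(I/K)$ is a diffeomorphism of $\R$ with $\tau'=1/g$. For $\phi\in C_c^\infty(\R)$, write $\phi=\sqrt g\,w(\tau)$. Then
\[
\sA(\phi)+\omega\sM(\phi)=\int_\R I^2\big((\phi/I)'\big)^2ds=\int_\R(w'^2+\gamma^2w^2)\,d\tau,\qquad
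\int_\R|w|^pd\tau=\int_\R g^{-1-p/2}|\phi|^pds .
\]
By \eqref{sob}, density and Fatou's lemma,
\begin{equation}\label{liou}
\sA(\varphi)+\omega\sM(\varphi)\ge\sC_0\Big(\frac1{\sC_0}\int_\R g^{-1-p/2}|\varphi|^p\Big)^{2/p}.
\end{equation}
Next,
\[
\frac{2\gamma}g=\frac{I'}I-\frac{K'}K=2\gamma+\frac{rI_{\gamma+1}(r)}{I_\gamma(r)}+r^{2\gamma}Q(r),\qquad
Q(r):=\frac{r^{1-\gamma}K_{1-\gamma}(r)}{r^\gamma K_\gamma(r)}.
\]
We have $Q(0^+)=k_\gamma$. Also $\frac d{dr}\ln Q=K_{1-\gamma}/K_\gamma-K_\gamma/K_{1-\gamma}\ge0$, since $K_\nu$ increases with $\nu\ge0$ and $1-\gamma\ge\gamma$. Therefore $1/g>1+x$, where $x:=\frac{k_\gamma}{2\gamma}r^{2\gamma}$.

Let $\bar x=\frac{k_\gamma}{2\gamma}\omega^\gamma\sX(\varphi)/\sC_0$ be the mean of $x$ for the probability density $|\varphi|^p/\sC_0$. By Jensen's inequality, the right-hand side of \eqref{liou} exceeds
\[
\sC_0(1+\bar x)^{1+2/p}\ge\sC_0+\frac{p+2}p\,\sC_0\bar x .
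\]
The value of $\sX_0$ gives the claim.
\end{proof}

\begin{prop}\label{Pstar}
Let $q=q^*$ and $0<\beta\le\beta_\infty$. Then every positive solution has energy larger than $\T$.
\end{prop}

\begin{proof}
Let $\varphi$ be the positive multiple of the profile with $\sC(\varphi)=\sC_0$; we omit the argument $\varphi$ below. Its pressure is convex by Lemma~\ref{Lconv}. Since $2\gamma<\kappa<q\gamma$, Lemma~\ref{Lber} applies and gives
\[
\frac\sB{\sB_0}\le\Big(\frac\sX{\sX_0}\Big)^{\kappa/2\gamma}=\Big(\frac\sX{\sX_0}\Big)^{1+\kappa/2}.
\]
Define $\omega>0$ by $\omega^{1-\gamma}\sM=\gamma k_\gamma c_*^2\sX/\sX_0$. Lemma~\ref{Lrem} then reads $\sA-\sC_0>\frac{1-\gamma}\gamma\omega\sM=\frac2\kappa\omega\sM$. By \eqref{binf},
\[
\frac{\sA-\sC_0}2>\frac1\kappa\Big(\gamma k_\gamma c_*^2\frac\sX{\sX_0}\Big)^{1+\kappa/2}\sM^{-\kappa/2}
\ge\frac{\beta_\infty\bar\rho^{\,\kappa}}q\,\frac\sB{\sM^{\kappa/2}} .
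\]
Inserting this in \eqref{F}, we find $F_\varphi(1)>\frac dN\sC_0$. Hence $\E(u)\ge\SN F_\varphi(1)>\T$.
\end{proof}

\begin{rem}\label{Rcq}
The same argument treats $-\Delta u+u=tu^3+u^5$ in $\R^3$. Let $t_4^*$ be the coupling at which the Nehari level falls below $\T$. Attainment of that level at $t=t_4^*$ is left open in \cite{WW2}. We claim that $t_4^*=\frac8{\sqrt3\,\pi}$ and that the level is not attained there.

Here $\gamma=\frac12$, $p=6$, $q=4$, $\kappa=k_\gamma=1$, $c_*^2=\sqrt3$ and $\sB_0=\frac{3\pi}4$. A minimizer may be taken positive, radial, exponentially decaying and with $u'<0$, so that $\ell<\frac12=n_1=n_2$. The proof of Lemma~\ref{Lconv} applies, since the term containing $\ell'$ in $(\ln\Xi)'$ vanishes. For the multiple of the profile with $\sC=\sC_0$, Lemmas~\ref{Lrem} and~\ref{Lber} give $\sA+\sM-\sC_0>c_*^2\sB/\sB_0$. So the action of the minimizer exceeds $\T$ if $t\le2c_*^2/\sB_0=\frac8{\sqrt3\,\pi}$. This is impossible, since the level is at most $\T$. For larger $t$, the expansions \eqref{exp} with $h$ close to $e^{-r}$, together with $\sB(\varphi)=\eps^2(\sB_0/c_*^2+o(1))$, show that the level is below $\T$.
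\end{rem}

\section{The case \texorpdfstring{$q_c<q<q^*$}{qc<q<q*} and proofs of the theorems}\label{S5}

\subsection{Minimization away from concentration}

In this subsection $q_c<q<q^*$, so that $2<\varpi<p$. Constants may depend on $\rho$. Recall that $m_\beta(\rho)=\T$ for $0<\beta\le\beta_0$, and that
\begin{equation}\label{coer}
\E(u)\ge\Big(\frac12-\frac1\varpi\Big)A(u)\qquad\text{if }P_\beta(u)\ge0 .
\end{equation}
The quotient $\mathfrak b(u):=B(u)/A(u)^{\varpi/2}$ is invariant under $u\mapsto t\star u$. By \eqref{coer} and Proposition~\ref{Pap}, we can fix $\eps>0$ such that
\begin{equation}\label{eps}
\mathfrak b(u)\ge2\eps\quad\text{for every positive solution with }\beta\le\beta_0+1\text{ and }\E(u)\le2\T .
\end{equation}
Set
\[
\mathcal O:=\{u\in S_\rho:\ \mathfrak b(u)\ge\eps\},\qquad \tilde m_\beta:=\inf_{\mathcal O}\J_\beta\ge m_\beta(\rho).
\]

Two elementary observations will be used twice. First, let $u\in\mathcal X$ with $\sigma^2:=M(u)/\rho^2\in(0,1]$. Then $\tilde u:=\sigma^\gamma u(\sigma\,\cdot)$ satisfies
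\begin{equation}\label{resc}
\tilde u\in S_\rho,\qquad A(\tilde u)=A(u),\qquad C(\tilde u)=C(u),\qquad B(\tilde u)=\sigma^{-\kappa}B(u).
\end{equation}
Second, let $\beta\le\beta_0$ and, for $i=1,2$, let
\[
f_i(t)=\frac{t^2}2A_i-\frac\beta qt^\varpi B_i-\frac{t^p}pC_i,\qquad
0\le B_i\le C_{a,b,q}^q\rho^\kappa A_i^{\varpi/2},\quad 0<C_i\le\mathcal S^{-p/2}A_i^{p/2}.
\]
Then, with a constant $c_0>0$ independent of these data,
\begin{equation}\label{split}
\max_{t>0}(f_1+f_2)\ge\min\Big\{\max f_1+c_0\frac{A_2}{A_1},\ \max f_2+c_0\frac{A_1}{A_2}\Big\}.
\end{equation}
Indeed, let $t_i$ be the maximum point of $f_i$. The equation $f_i'(t_i)=0$ and the bounds on $B_i,C_i$ give $t_i^2A_i\ge c$. If $t_1\le t_2$, then $f_2'(t_1)\ge0$. As in \eqref{coer}, $f_2(t_1)\ge(\frac12-\frac1\varpi)t_1^2A_2\ge c_0A_2/A_1$. The other case is symmetric.

\begin{lemma}\label{Lcomp}
There is $\eta\in(0,\T)$ with the following properties for all $0<\beta\le\beta_0$.
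\begin{itemize}
\item[(i)] If $\tilde m_\beta<\T+\eta$, then every minimizing sequence $\{u_n\}$ for $\tilde m_\beta$ with $A(u_n)=1$ has a subsequence converging in $\mathcal X$.
\item[(ii)] Every sign-changing solution has energy at least $\T+\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Along a subsequence, $u_n\rightharpoonup u$ in $\mathcal X$ and almost everywhere. By (F1), $B(u)=\lim B(u_n)\ge\eps$. Put $A_1:=A(u)$ and $A_2:=1-A_1=\lim A(u_n-u)$. By \eqref{ckn}, $A_1\ge c_2$ for a constant $c_2>0$ independent of $\beta$. Let
\[
f_1(t):=\E((\ln t)\star u),\qquad f_2(t):=\frac{t^2}2A_2-\frac{t^p}p\mathcal S^{-p/2}A_2^{p/2}.
\]
The Brezis--Lieb lemma and \eqref{ckn} give $\tilde m_\beta\ge\max(f_1+f_2)$. By \eqref{resc}, $\tilde u\in\mathcal O$ and $\max f_1\ge\J_\beta(\tilde u)\ge\tilde m_\beta$. The first of these inequalities is strict if $M(u)<\rho^2$.

If $A_2>0$, then $\max f_2=\T$, and \eqref{split} gives $\tilde m_\beta\ge\min\{\tilde m_\beta+c_0A_2,\ \T+c_0c_2\}$. This is impossible if $\eta\le c_0c_2$. So $A_2=0$, hence $M(u)=\rho^2$, and the convergence is strong.

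(ii) Let $w$ be a sign-changing solution with $\E(w)\le2\T$. By \eqref{coer}, $A(w)\le C$. Testing the equation with $w^\pm$ and using $\lambda<0$, we get $A(w^\pm)\le\beta B(w^\pm)+C(w^\pm)$. So $A(w^\pm)\ge c$ by \eqref{ckn}. Let $f_\pm(t):=\E((\ln t)\star w^\pm)$. By (F4) and \eqref{resc}, $\max f_\pm\ge m_\beta(\rho)=\T$. Since $P_\beta(w)=0$, \eqref{split} gives $\E(w)=\max(f_++f_-)\ge\T+c_0c/C$.
\end{proof}

\begin{prop}\label{Pint}
Let $q_c<q<q^*$. Then $m_{\beta_0}(\rho)$ is attained, and \eqref{P} has a positive radial ground state for all $\beta\le\beta_0$ close enough to $\beta_0$.
\end{prop}

\begin{proof}
\textbf{Step 1. Attainment at $\beta_0$.}
For $u\in\mathcal O$ with $A(u)=1$, the value $\J_\beta(u)$ is a continuous function of $(\beta,B(u),C(u))$. The pair $(B(u),C(u))$ stays in a compact subset of $[\eps,\infty)\times[0,\infty)$. Hence
\begin{equation}\label{unif}
\J_\beta\to\J_{\beta_0}\quad\text{uniformly on }\mathcal O\text{ as }\beta\to\beta_0 .
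\end{equation}
For $\beta_0<\beta\le\beta_0+1$, the solution given by (F3) lies in $\mathcal O$ by \eqref{eps}, so $\tilde m_\beta<\T$. By \eqref{unif}, $\tilde m_{\beta_0}\le\T$, and thus $\tilde m_{\beta_0}=m_{\beta_0}(\rho)=\T$. By Lemma~\ref{Lcomp}(i), this level is attained. If $u$ is any minimizer, a dilation of $|u|$ is a positive solution, so $\mathfrak b(u)\ge2\eps$.

\medskip\noindent\textbf{Step 2. Solutions for $\beta<\beta_0$.}
For $\beta\le\beta_0$ close to $\beta_0$, \eqref{unif} gives $\tilde m_\beta<\T+\eta$. So $\tilde m_\beta$ has a minimizer $u_\beta\ge0$ with $A(u_\beta)=1$. Suppose that $\mathfrak b(u_{\beta_n})=\eps$ for a sequence $\beta_n\uparrow\beta_0$. By \eqref{unif}, $\{u_{\beta_n}\}$ is a minimizing sequence for $\tilde m_{\beta_0}$. By Lemma~\ref{Lcomp}(i), a subsequence converges to a minimizer with $\mathfrak b=\eps$, contrary to Step~1. Therefore $\mathfrak b(u_\beta)>\eps$ for $\beta$ close to $\beta_0$. Then $u_\beta$ is a local minimizer of $\J_\beta$ on $S_\rho$, and one of its dilations is a positive radial solution with energy $\tilde m_\beta$.

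\medskip\noindent\textbf{Step 3. These solutions are ground states.}
Let $w\in S_\rho^{\mathcal Y}$ be a solution with $\E(w)\le\tilde m_\beta$. By Lemma~\ref{Lcomp}(ii), we may assume that $w\ge0$. By Lemma~\ref{Lsym} and \eqref{eps}, $w\in\mathcal O$. Hence $\E(w)=\J_\beta(w)\ge\tilde m_\beta$.
\end{proof}

\subsection{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\noindent\textbf{Proof of Theorem~\ref{T2}.}
Let $q\in\{q_c,q^*\}$. For each $\beta\in(\beta_0,\hat\beta)$, (F3) gives a positive solution with energy below $\T$. Propositions~\ref{Pcrit} and~\ref{Pstar} force $\beta>\beta_\infty$. Thus $\beta_\infty\le\beta_0<\hat\beta$, and Lemma~\ref{Ltest} gives $\beta_0\le\beta_\infty$.\qed

\medskip\noindent\textbf{Proof of Theorem~\ref{T1}.}
For $q_c<q<q^*$, apply Proposition~\ref{Pint}. Let $q\in\{q_c,q^*\}$, and suppose that $m_{\beta_0}(\rho)=\T$ is attained. By \eqref{attpos}, there is a positive solution with energy $\T$ for $\beta=\beta_0=\beta_\infty$. This contradicts Proposition~\ref{Pcrit} or Proposition~\ref{Pstar}.\qed

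\medskip\noindent\textbf{Proof of Theorem~\ref{T3}.}
Part (i) is contained in Proposition~\ref{Pap}. Part (ii) follows from Proposition~\ref{Pcrit} and Theorem~\ref{T2}. Part (iii) follows from Proposition~\ref{Pint}; the energy exceeds $\T$ for $\beta<\beta_0$ by \cite[Theorem~2.4(ii)]{RG}.\qed

\appendix
\section{Appendix}

\subsection{Symmetry of positive solutions}

We use moving planes in integral form, as in Terracini \cite{Te}.

\begin{lemma}\label{Lsym}
If $u$ is a positive solution, then $v:=|x|^{-a}u$ is radial and radially nonincreasing.
\end{lemma}

\begin{proof}
By (F1), $v\in H^1(\R^N)$ solves $-\Delta v+|\lambda|v=f(|x|,v)$, where $\lambda\neq0$ and
\[
f(r,v):=a(N-2-a)r^{-2}v+\beta r^{-(b-a)q}v^{q-1}+r^{-(b-a)p}v^{p-1}.
\]
For $v>0$, $f$ is strictly decreasing in $r$, and it is increasing and convex in $v$. Let $\tau>0$. Denote by $v_\tau$ the reflection of $v$ in the hyperplane $\{x_1=\tau\}$, and let $w_\tau:=(v-v_\tau)^+\in H_0^1(\{x_1>\tau\})$. Testing the equations of $v$ and $v_\tau$ with $w_\tau$ gives
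\[
\int|\nabla w_\tau|^2\le\int\Phi\,w_\tau^2,\qquad \Phi:=\big(\partial_vf(|x|,v)-|\lambda|\big)^+ .
\]
For $|x|>\tau_0>0$ we have $\partial_vf\le C|x|^{-2}+\frac{|\lambda|}2+C_{\tau_0}v^{4/(N-2)}$. Hence $\Phi\in L^{N/2}(\{|x|>\tau_0\})$. By the inequalities of H\"older and Sobolev, $w_\tau=0$ as soon as $\int_{\{w_\tau>0\}}\Phi^{N/2}$ is smaller than a dimensional constant. This holds for large $\tau$.

Let $\bar\tau$ be the infimum of those $\tau>0$ for which $w_{\tau'}=0$ for all $\tau'\ge\tau$, and suppose that $\bar\tau>0$. Then $v\le v_{\bar\tau}$ in $\{x_1>\bar\tau\}$. The strong maximum principle and the strict monotonicity of $f$ in $r$ give $v<v_{\bar\tau}$ there, away from the reflected origin. By dominated convergence, $\int_{\{w_\tau>0\}}\Phi^{N/2}\to0$ as $\tau\uparrow\bar\tau$. This contradicts the definition of $\bar\tau$. So $\bar\tau=0$. The same holds in every direction, which proves the lemma.
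\end{proof}

\subsection{A reverse H\"older inequality}

Step~1 below is an instance of the log-concavity of normalized moments of convex measures \cite{Bo,FGP}. We include its short proof.

\begin{lemma}\label{Lber}
Assume that $2\gamma\le\kappa<q\gamma$ and $q<p$. Let $\varphi\in C^1(\R)\cap H^1(\R)$ be positive, with convex pressure and $\sC(\varphi)=\sC_0$. Then
\[
\frac{\sB(\varphi)}{\sB(\psi)}\le\Big(\frac{\sX(\varphi)}{\sX(\psi)}\Big)^{\kappa/2\gamma}.
\]
\end{lemma}

\begin{proof}
Let $\nu:=p\kappa/q\in(2\gamma,p\gamma)$, $f:=e^{\kappa s/q}\varphi$ and $f_0:=e^{\kappa s/q}\psi$. The bound \eqref{tan} holds for $\varphi$. So all integrals below converge, and $f\to0$ at $\pm\infty$. Define $y$ by $e^{2\gamma y}=\sX(\varphi)/\sX(\psi)$.

\medskip\noindent\textbf{Step 1. $\|f\|_p^p\le e^{\nu y}\|f_0\|_p^p$.}
The function $\phi:=\varphi^p-\psi(\cdot-y)^p$ satisfies $\int\phi=\int e^{2\gamma s}\phi=0$. We may assume that $\phi\not\equiv0$. The set $\{\phi>0\}$ is an interval, because it is the set where $\Pi$ lies below an affine function. It is neither empty nor $\R$. It is not a half-line either: if $s_1$ were its endpoint, $(e^{2\gamma s}-e^{2\gamma s_1})\phi$ would have constant sign and zero integral. So it is a bounded interval $(s_1,s_2)$.

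Choose $\lambda_0,\lambda_1$ so that $e^{\nu s}-\lambda_0-\lambda_1e^{2\gamma s}$ vanishes at $s_1$ and $s_2$. This is a convex function of $e^{2\gamma s}$, so its product with $\phi$ is nonpositive. Hence $\int e^{\nu s}\phi\le0$, which is the claim.

\medskip\noindent\textbf{Step 2. Comparison of rearrangements.}
Let $f^*$ and $f_0^*$ be the decreasing rearrangements on $(0,\infty)$. We show that $f^*/f_0^*$ is nonincreasing. We have $f^{-\alpha}=\Pi(z)z^{-\theta}$ with $\theta:=\frac{\kappa+q\gamma}{2q\gamma}\in(0,1)$. For $0<t<\max f$,
\[
\{f>t\}=\{\Pi(z)<t^{-\alpha}z^\theta\}.
\]
Since $\Pi$ is convex and $z^\theta$ is strictly concave, this set is a bounded interval $I_t$, and $f=t$ only at its endpoints. As $t$ varies, the length $l=|I_t|$ takes every value in $(0,\infty)$.

The chord of $\Pi$ over $I_t$ is also a chord of $t^{-\alpha}z^\theta$. Its two coefficients are therefore positive, and it is the pressure of a multiple of a translate of $\psi$. Multiplying that function by $e^{\kappa s/q}$, we obtain $\tilde f=cf_0(\cdot-y')$, for some $c>0$ and $y'\in\R$, with
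\[
\{\tilde f>t\}=I_t,\qquad \tilde f\le f\ \text{ in }I_t,\qquad \tilde f\ge f\ \text{ outside }I_t .
\]
It follows that $f^*\ge cf_0^*$ on $(0,l)$ and $f^*\le cf_0^*$ on $(l,\infty)$. As $l$ is arbitrary, $f^*/f_0^*$ is nonincreasing.

\medskip\noindent\textbf{Step 3. Conclusion.}
Let $\mu:=\|f\|_p/\|f_0\|_p$ and $F:=\mu f_0^*$, so that $\int(f^{*p}-F^p)=0$. By Step~2, there is $l_0>0$ with $f^*\ge F$ on $(0,l_0)$ and $f^*\le F$ on $(l_0,\infty)$. The map $x\mapsto x^{q/p}$ is concave and $F^{q-p}$ is increasing, so
\[
f^{*q}-F^q\le\frac qpF^{q-p}\,(f^{*p}-F^p)\le\frac qpF(l_0)^{q-p}\,(f^{*p}-F^p).
\]
Integration gives $\sB(\varphi)=\|f\|_q^q\le\mu^q\,\sB(\psi)$. By Step~1, $\mu^q\le e^{\kappa y}$.
\end{proof}

\end{document}
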